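\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{topsep=0mm,itemsep=0mm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\tL}{\tilde{\mathcal{L}}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\Hf}{\mathcal{H}^f}
\newcommand{\ML}{\mathcal{ML}}
\DeclareMathOperator{\dist}{dist}

\title{\bfseries Hausdorff measure, dimension, and the halo of a measured lamination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The halo of a measured lamination $\LL$ on a finite area hyperbolic surface consists of the endpoints of geodesic rays which keep crossing $\LL$, have finite transverse measure, and are asymptotic to no leaf. Torkaman and Zhang proved that it is uncountable unless $\LL$ is a multicurve. We give the optimal quantitative form of their theorem: a gauge function $f$ assigns positive Hausdorff measure to every nonempty halo if and only if $\int_0(\log f(\rho)/\log\rho)^2\,d\rho/\rho<\infty$. We also compute the Hausdorff and packing dimensions of every halo, and prove a zero--infinity law for almost every lamination on every finite area surface. The critical gauge is $\exp(-(\log 1/\rho)^{1/2})$ on closed surfaces and $\rho^{1/2}\exp((\log 1/\rho)^{2/3})$ on surfaces with cusps.
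\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns geodesic rays that never stop crossing a measured lamination, yet collect only a finite amount of transverse measure. Such rays were discovered by Torkaman and Zhang \cite{TZ1}, who showed that their endpoints form an uncountable set. Our main result says exactly how far the word ``uncountable'' can be improved in the scale of Hausdorff measures.

\paragraph{Exotic rays and the halo.}
Throughout, $X=\Gamma\backslash\HH$ is a complete oriented hyperbolic surface of finite area, $\LL$ is a compactly supported measured geodesic lamination on $X$, and $\tL$ is its lift to $\HH$. A geodesic ray $r$ is \emph{exotic} if its transverse measure $I(\LL,r)$ is finite, it is not asymptotic to a leaf, and it is not eventually disjoint from the lamination. The \emph{halo} $h\LL\subset S^1$ is the set of endpoints of exotic rays in $\HH$. By \cite[Theorem 1.2]{TZ1}, it is empty when $\LL$ is a multicurve and uncountable otherwise.

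\paragraph{The size of the halo.}
A \emph{gauge function} is a positive nondecreasing function $f(\rho)$, defined for small $\rho>0$, with $f(0^+)=0$. We write $\Hf$ for the associated Hausdorff measure on $S^1$. We say that $\LL$ has \emph{bounded type} if
$$\inf_\gamma\ \ell(\gamma)\,i(\gamma,\LL)>0,$$
where $\gamma$ runs over all closed geodesics, $\ell$ is length and $i$ is intersection number. The invariant laminations of a pseudo-Anosov map are examples (Remark~\ref{rmk:pA}). ``Almost every'' refers to the Thurston measure on the space $\ML$ of measured laminations.

\begin{thm}\label{thm:main}
Let $f$ be any gauge function, and consider the integral
\begin{equation}\label{eq:test}
\int_0\left(\frac{\log f(\rho)}{\log\rho}\right)^2\frac{d\rho}{\rho}.
\end{equation}
\begin{enumerate}[label=\normalfont{(\arabic*)}]
\item If it converges, then $\Hf(h\LL)=\infty$ for every $X$ and every $\LL$ that is not a multicurve. In fact $h\LL$ is not $\sigma$-finite for $\Hf$.
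\item If it diverges and $X$ is closed, then $\Hf(h\LL)=0$ for almost every $\LL$, and for every $\LL$ of bounded type.
\end{enumerate}
\end{thm}

For example, take $f(\rho)=\exp(-(\log1/\rho)^\alpha)$. If $0<\alpha<1/2$, every nonempty halo has infinite measure. If $\alpha=1/2$, a typical halo on a closed surface has measure zero. The exceptional null set of laminations in (2) is allowed to depend on $f$. We can also say which laminations obey the test for all $f$ at once:

\begin{thm}\label{thm:bounded}
Suppose $X$ is closed and $\LL$ is not a multicurve. Then $\Hf(h\LL)=0$ for every gauge function for which \eqref{eq:test} diverges if and only if $\LL$ has bounded type.
\end{thm}

\paragraph{Dimension.}
Some halos are much larger. Call a component $Y$ of $\HH\setminus\tL$ a \emph{region}, and call it \emph{spiked} if one of its boundary leaves does not cover a closed geodesic. Let $\Gamma_Y$ be its stabilizer in $\Gamma$ and $\delta(\Gamma_Y)$ the critical exponent. This is $0$ if $\Gamma_Y$ is trivial or generated by a hyperbolic element, $1/2$ if it is generated by a parabolic element, and the Hausdorff dimension of the limit set otherwise. Set
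$$\delta(\LL):=\max\{\delta(\Gamma_Y):Y\text{ is a spiked region}\}.$$

\begin{thm}\label{thm:dim}
For every $\LL$ that is not a multicurve, the Hausdorff and packing dimensions of $h\LL$ are both equal to $\delta(\LL)$.
\end{thm}

\paragraph{Surfaces with cusps.}
When $X$ has cusps and $\LL$ is minimal and filling, the halo therefore has dimension $1/2$. Its measure is governed by a second integral test.

\begin{thm}\label{thm:cusp}
Suppose $X$ has cusps. Let $f$ be a gauge function with $f(e^{-t})=e^{-t/2+\psi(t)}$ for large $t$, where $\psi$ is positive and nondecreasing.
\begin{enumerate}[label=\normalfont{(\arabic*)}]
\item If $\int^\infty t\,\psi(t)^{-3}\,dt<\infty$, then $h\LL$ is not $\sigma$-finite for $\Hf$ whenever some spiked region is stabilized by a parabolic element. In particular this holds whenever $\LL\ne0$ has no closed leaves.
\item If $\int^\infty t\,\psi(t)^{-3}\,dt=\infty$, then $\Hf(h\LL)=0$ for almost every $\LL$, and for every $\LL$ of bounded type.
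\end{enumerate}
\end{thm}

On a punctured torus, for instance, every irrational slope has a halo of dimension $1/2$. For almost every slope, and for every quadratic irrational one, the gauge $\rho^{1/2}\exp((\log1/\rho)^\alpha)$ gives measure zero when $0\le\alpha\le2/3$ and infinite measure when $2/3<\alpha<1$. For an individual lamination which is not of bounded type we obtain the dimension and the lower bounds above, but we do not determine the critical gauge.

\paragraph{Scheme of the proofs.}
Everything rests on an exchange of length $L$ for transverse measure $1/L$.
\begin{enumerate}
\item Poincar\'e recurrence along the two sides of a spike gives, for every large $L$, two independent loops of length $O(L)$ and measure $O(1/L)$. No Diophantine condition is needed.
\item A word of $m$ such loops has length $O(mL)$ and measure $O(m/L)$, and there are $2^m$ words. Letting $L$ grow gives Cantor sets in the halo (\S\ref{sec:cantor}).
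\item For the dimension, we show that a bound on transverse measure allows no more entropy than measure zero does (\S\ref{sec:dim}).
\item For the integral tests, we show that the exchange rate in Step 1 is optimal at every scale $L$ where the metric $d/L+LI$ has no short closed curves (\S\ref{sec:closed}, \S\ref{sec:cusp}).
\end{enumerate}

\paragraph{Notes and references.}
The closest earlier work is \cite{TZ1} and its expanded version \cite{TZ2}, which applies the halo to geodesic planes in hyperbolic 3-manifolds. There a nonempty halo is shown to be uncountable, dense, and of Lebesgue measure zero; we know of no finer estimate of its size. The idea of building rays from long leaf segments and summable jumps comes from these papers.

Birman and Series \cite{BS} proved that the endpoints of leaves, which are disjoint from the halo, have dimension zero, and we use their count. See \cite{LS,Kap} for related results. The exponent $1/2$ is familiar from Good's theorem on continued fractions \cite{Good} and from geodesics that diverge on average \cite{RV}. Our Cantor sets are built in the manner of \cite{BJ}. Lemma~\ref{lm:packing} adapts the packing argument that bounds entropy by area and systole (see \cite{KS}), and Theorem~\ref{thm:bounded} is modelled on Kurzweil's characterization of badly approximable numbers \cite{Kur}.

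\section{Background}\label{sec:background}

Here we fix notation and collect the facts needed later. For the structure theory of laminations we refer to \cite{CEG}.

\paragraph{Measured laminations.}
Transverse measures have full support. A leaf of $\tL$ is called \emph{closed} if it covers a closed geodesic. Closed leaves are isolated, have positive mass, and fall into finitely many orbits. The other leaves have mass zero, and their union $\tL'$ is a closed set. We write $\partial\tL$ for the set of endpoints of leaves.

For $x\in\HH$ and $y\in\HH\cup S^1$, let $I(x,y)$ be the measure of the set of leaves crossing the open geodesic segment $(x,y)$ transversely. Then:
\begin{itemize}
\item $I$ is lower semicontinuous, and $I(x,z)\ge I(x,y)+I(y,z)$ for $y\in[x,z]$;
\item $I(x,z)\le I(x,y)+I(y,z)$ unless $y$ lies on a closed leaf;
\item $I(x,y)=0$ if and only if $(x,y)$ lies in a leaf or in a region.
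\end{itemize}
If there are no closed leaves, $I$ is a continuous pseudometric on $\HH$, additive along geodesics. In that case, if $g\in\Gamma$ represents the closed geodesic $\gamma$, then $I(x,gx)\ge i(\gamma,\LL)$, with equality on the axis of $g$. Whether a ray is exotic depends only on its endpoint \cite[\S5]{TZ1}.

\paragraph{Cusps and regions.}
Fix a base point $o\in\HH$ and write $|g|=d(o,go)$. Remove from $\HH$ a $\Gamma$-invariant family of open horoballs, one at each parabolic fixed point, whose closures are disjoint from each other and from $\tL$. From now on ``horoball'' means one of these. Let $Q_0$ be what remains; if $X$ is closed then $Q_0=\HH$. Fix a compact set $F\subset B(o,D)$ with $\Gamma F=Q_0$.

There are finitely many orbits of regions, and spiked regions exist exactly when $\LL$ is not a multicurve. The closure of a region $Y$ contains a closed $\Gamma_Y$-invariant set $Y_c\subset Q_0$, with compact quotient, such that each component of $\overline Y\setminus Y_c$ is a horoball or a \emph{spike}. A spike is a neighborhood in $\overline Y$ of the common endpoint (its \emph{vertex}) of two non-closed boundary leaves (its \emph{sides}). We may assume that it lies within distance $1$ of each side. Both endpoints of a non-closed boundary leaf are vertices of spikes, and vertices of spikes are not limit points of $\Gamma_Y$.

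\begin{lm}\label{lm:exotic}
Suppose a ray $r$ has finite transverse measure, its endpoint is not in $\partial\tL$, and $\liminf_{t\to\infty}d(r(t),\tL')=0$. Then $r$ is exotic.
\end{lm}
\begin{proof}
Otherwise $r$ eventually lies in a region $Y$. It does not go out a spike or a cusp, so it returns to $Y_c$ at arbitrarily late times and ends at a nonparabolic limit point of $\Gamma_Y$. Hence it is asymptotic to a ray in the convex hull of the limit set of $\Gamma_Y$. This hull is disjoint from $\tL'$, and its intersection with $Q_0$ is compact modulo $\Gamma_Y$. So it lies at positive distance from $\tL'$, a contradiction.
\end{proof}

\paragraph{Hausdorff measures.}
We give $S^1$ the angular metric seen from $o$, and write $|J|$ for the length of an arc. Each $g\in\Gamma$ is $e^{|g|}$-bi-Lipschitz on $S^1$. An arc of length $C\rho$ is a union of $\lceil C\rceil$ arcs of length at most $\rho$, so bi-Lipschitz maps change $\Hf$ by a bounded factor. In particular the choice of $o$ is immaterial. We use three elementary facts.
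\begin{enumerate}[label=(H\arabic*)]
\item If a probability measure $\mu$ satisfies $\mu(J)=o(f(|J|))$ uniformly as $|J|\to0$, then every set which is $\sigma$-finite for $\Hf$ is $\mu$-null.
\item If each point of $E$ lies in infinitely many members of a family of arcs with $\sum f(|J|)<\infty$, then $\Hf(E)=0$.
\item For $R,t\ge1$, the rays $r$ which start in a fixed compact set, and for which $r([t,t+1])$ meets a given ball of radius $R$, all end in one arc of length $O(e^{R-t})$.
\end{enumerate}
Writing $f(e^{-t})=e^{-\varphi(t)}$, the integral \eqref{eq:test} becomes $\int^\infty(\varphi(t)/t)^2dt$. As $\varphi$ is nondecreasing, it converges if and only if $\sum_k\varphi(2^k)^2\,2^{-k}$ does.

\paragraph{Counting.}
For $S\subset\Gamma$, put $\delta(S)=\limsup_{T\to\infty}\frac1T\log^+\#\{g\in S:|g|\le T\}$. For a subgroup this is the critical exponent, and the $\limsup$ is a limit. This is proved in \cite{Rob} for nonelementary groups. For a cyclic parabolic group the count is $\asymp e^{T/2}$.

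Birman and Series \cite{BS} show that the number of cutting sequences of length at most $n$ of simple geodesic segments is bounded by a polynomial in $n$; compare \cite[Proposition 4.1]{TZ1}. Since $\LL$ is compact, this gives:

\begin{lm}[\cite{BS}]\label{lm:BS}
For every compact $K\subset\HH$, the number of $g\in\Gamma$ with $|g|\le T$ such that some leaf meets both $K$ and $gK$ is bounded by a polynomial in $T$.
\end{lm}

By (H3), the endpoints of the leaves meeting $K$ can thus be covered by polynomially many (in $T$) arcs of length $e^{-T}$.

\paragraph{Typical laminations.}
For $L>0$, define
$$\sigma_\LL(L)=\inf_\gamma\Big(\frac{\ell(\gamma)}{L}+L\,i(\gamma,\LL)\Big),$$
the infimum being over all closed geodesics. Then $\LL$ has bounded type if and only if $\inf_{L>0}\sigma_\LL(L)>0$.

Let $\mathcal P\subset\ML\times\ML$ be the open set of pairs that jointly fill $X$. Every nonzero lamination belongs to such a pair. Taking horizontal and vertical foliations identifies the bundle of nonzero integrable quadratic differentials over Teichm\"uller space with $\mathcal P$ \cite{GM}, so the mapping class group $\mathrm{Mod}$ acts properly discontinuously on $\mathcal P$. The product of Thurston measures is a multiple of the Masur--Veech measure (see \cite{Mir}), and gives finite volume to $\{(\lambda,\nu)\in\mathcal P:i(\lambda,\nu)\le A\}/\mathrm{Mod}$ for each $A$ \cite{Mas,Vee}. The function
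$$s(\lambda,\nu)=\inf_\gamma\big(i(\gamma,\lambda)+i(\gamma,\nu)\big)$$
is $\mathrm{Mod}$-invariant. It is positive on $\mathcal P$, because the sum is at least the flat length of $\gamma$, and a curve of sufficiently small flat length is trivial or peripheral.

\begin{lm}\label{lm:typical}
Let $L_k\to\infty$, and let $c_k>0$ with $\sum c_k=\infty$. For every $\LL$ of bounded type, and for almost every $\LL$, there is $\eta\in(0,1]$ such that
\begin{equation}\label{eq:good}
\sum_{k\,:\,\sigma_\LL(L_k)\ge\eta}c_k=\infty.
\end{equation}
Moreover, \eqref{eq:good} implies that $\LL$ has no closed leaves and that every $\Gamma_Y$ is trivial or cyclic parabolic.
\end{lm}
\begin{proof}
The bounded type case is immediate. If $i(\gamma,\LL)=0$ for some closed geodesic, then $\sigma_\LL(L)\le\ell(\gamma)/L\to0$; this gives the last assertion.

Let $B_1\times B_2\subset\mathcal P$ be a product of compact sets with nonempty interior. Countably many such $B_1$ cover $\ML\setminus\{0\}$. We have $i(\gamma,\nu)\le C\ell(\gamma)$ for all $\nu\in B_2$ and some $C\ge1$, so
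\begin{equation}\label{eq:compare}
s(L\lambda,\nu/L)\le C\sigma_\lambda(L).
\end{equation}
The set $B_1\times B_2$ projects with bounded multiplicity to one of the finite volume quotients above, and $(\lambda,\nu)\mapsto(L\lambda,\nu/L)$ preserves that quotient and its volume. Hence the measure of $\{\lambda\in B_1:\sigma_\lambda(L)<\eta\}$ is at most a constant times the volume of $\{s<C\eta\}$ in the quotient. It therefore tends to $0$ with $\eta$, uniformly in $L$.

Suppose \eqref{eq:good} fails for all $\eta$ on a subset of $B_1$ of measure $v>0$. Choose $\eta$ so that the measures just considered are less than $v/4$. The sum in \eqref{eq:good} is bounded on some subset of measure at least $v/2$. But its integral over that subset is at least $(v/4)\sum c_k=\infty$.
\end{proof}

\begin{rmk}\label{rmk:pA}
If $(\lambda,\nu)$ are the invariant laminations of a pseudo-Anosov map, then $s(L\lambda,\nu/L)$ is periodic in $\log L$, and hence bounded below. By \eqref{eq:compare}, $\lambda$ has bounded type.
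\end{rmk}

\section{Recurrence and Cantor sets in the halo}\label{sec:cantor}

In this section we construct measures on the halo and prove the first half of Theorem~\ref{thm:main}.

Fix a spiked region $Y$ and place $o$ in $Y$. The function $I(g):=I(o,go)$ is subadditive on $\Gamma$ and vanishes on $\Gamma_Y$. Fix a spike of $Y$ with vertex $\zeta$ and sides $l_0,l_1$, and let $\xi_j$ be the other endpoint of $l_j$. Recall the convergence property: if $g_no\to\alpha\in S^1$ and $g_n^{-1}o\to\beta\in S^1$, then $g_n\to\alpha$ uniformly on compact subsets of $S^1\setminus\{\beta\}$.

\begin{lm}\label{lm:recurrence}
There are a constant $C_0$ and elements $a_j(L)\in\Gamma$, for $j=0,1$ and all large $L$, such that
$$|a_j(L)|\le C_0L,\qquad I(a_j(L))\le2/L,$$
and such that $a_j(L)o\to\xi_j$ and $a_j(L)^{-1}o\to\zeta$ as $L\to\infty$.
\end{lm}
\begin{proof}
Let $v$ be a unit vector tangent to $l_j$ at a point $x$, pointing to $\xi_j$. Take a short geodesic arc $J$ leaving $x$ orthogonally, on the side away from $Y$, and meeting no closed leaf. The transverse measure on $J$ has no atoms and has $x$ in its support. So for large $L$ there is an initial subarc $J_L$ of measure $1/L$, and $J_L$ shrinks to $x$ as $L\to\infty$. Let $\Sigma_L$ be the set of unit vectors tangent to leaves at points of $J_L$ and pointing to the same side of $J$ as $v$. Then $\Sigma_L$ shrinks to $v$.

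The product of the transverse measure and length along leaves is a finite measure on $T_1(X)$, invariant under the geodesic flow $\Phi_t$. For a small fixed $\tau\le1/2$, the box $\Phi_{[0,\tau]}\Sigma_L$ embeds in $T_1(X)$ and has mass $\tau/L$. Two of its first $O(L)$ images under $\Phi_1$ must meet. Hence there are $w,w'\in\Sigma_L$, $a\in\Gamma$ and $1/2\le t\le O(L)$ with $\Phi_tw=aw'$. Put $a_j(L)=a$.

Travel from $o$ to $x$, along $J_L$ to the foot of $w$, along a leaf for time $t$, along $aJ_L$ to $ax$, and on to $ao$. This gives $|a|=O(L)$ and $I(a)\le2/L$. If $t$ stayed bounded along a sequence $L\to\infty$, then in the limit $l_j$ would be closed. So $t\to\infty$. Now $ao$ is at bounded distance from the foot of $\Phi_tw$, and $a^{-1}o$ is at bounded distance from the foot of $\Phi_{-t}w'$. Since $w,w'\to v$, these points tend to $\xi_j$ and $\zeta$ respectively.
\end{proof}

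The next proposition turns sequences of such loops into exotic rays.

\begin{prop}\label{prop:cantor}
Let $U\subset S^1\setminus\{\zeta\}$ be a closed arc, $0<c\le1$, and let $A_n\subset\Gamma$ $(n\ge1)$ be finite sets with at least two elements. Let $D_n>0$, and put $T_n=D_1+\dots+D_n$ and $N_n=\#A_1\cdots\#A_n$. Assume:
\begin{enumerate}[label=\normalfont{(\alph*)}]
\item $gU\subset U$, $|g|\le D_n$ and $\dist(gU,g'U)\ge ce^{-D_n}$ for all distinct $g,g'\in A_n$;
\item $g_n^{-1}\to\zeta$ uniformly on $S^1\setminus U$, for every choice of $g_n\in A_n$;
\item $\sum_n\max_{g\in A_n}I(g)<\infty$;
\item $\limsup_n\log N_n/\log T_n=\infty$.
\end{enumerate}
Then $h\LL$ carries a probability measure $\mu$ with
\begin{equation}\label{eq:mass}
\mu(J)\le1/N_n\quad\text{for every arc $J$ with }|J|<ce^{-T_n}.
\end{equation}
\end{prop}
\begin{proof}
Given $(g_n)\in\prod A_n$, put $G_n=g_1\cdots g_n$. The arcs $G_nU$ are strictly nested, so the $G_n$ are distinct. Since $G_{n-1}^{-1}\zeta\notin U$, (b) gives $G_n^{-1}\zeta\to\zeta$.

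Suppose $G_no\to\alpha$ and $G_n^{-1}o\to\beta$ along a subsequence. From $G_nU\subset U$ we get $\alpha\in U$. So $\alpha\ne\zeta$, hence $G_n^{-1}\zeta\to\beta$, and $\beta=\zeta$. It follows that $G_n\to\alpha$ uniformly on $U$ along the subsequence. Therefore $\bigcap G_nU$ is a single point $\xi$, and $G_no\to\xi$.

By lower semicontinuity and (c), $I(o,\xi)\le\sum I(g_n)<\infty$. The geodesic $G_n^{-1}(\zeta,\xi)$ has one endpoint in $U$ and the other tending to $\zeta$. A subsequence thus converges to a geodesic asymptotic to $l_0$. For any $\epsilon>0$ we get, along this subsequence, bounded points $z_n\in G_n^{-1}(\zeta,\xi)$ with $d(z_n,l_0)<\epsilon$. The points $G_nz_n$ lie on $(\zeta,\xi)$, tend to $\xi$, and are within $\epsilon$ of $\tL'$. By Lemma~\ref{lm:exotic}, $\xi\in h\LL\cup\partial\tL$.

Let $\mu$ be the law of $\xi$ when the $g_n$ are independent and uniform. If two sequences first differ at an index $k\le n$, their limit points are at distance at least $e^{-|G_{k-1}|}ce^{-D_k}\ge ce^{-T_n}$. This proves \eqref{eq:mass}.

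Finally, by Lemma~\ref{lm:BS} and \eqref{eq:mass}, the endpoints of the leaves meeting a given compact set have mass at most a polynomial in $T_n$ divided by $N_n$. By (d) this mass is zero. So $\mu(\partial\tL)=0$.
\end{proof}

In applications the sequence $(A_n)$ usually comes in \emph{batches}: the $k$-th batch repeats one set $m_k$ times. We always start at a value of $k$ so large that all statements made for large $L$ apply.

\begin{proof}(of Theorem~\ref{thm:main} (1))
Write $f(e^{-t})=e^{-\varphi(t)}$, and set
$$m_k=\big\lceil2\varphi(2^{k+2})+2\cdot2^{k/4}\big\rceil,\qquad L_k=\frac{2^k}{2C_0m_k}.$$
By assumption $\sum m_k^2\,2^{-k}<\infty$. In particular $L_k\to\infty$.

Choose a closed arc $U\not\ni\zeta$ containing disjoint closed arcs $V_0,V_1$, with $\xi_j$ in the interior of $V_j$. For large $L$ we have $a_j(L)U\subset V_j$. Let the $k$-th batch consist of $m_k$ copies of $\{a_0(L_k),a_1(L_k)\}$, with $D_n=C_0L_k$. Conditions (a) and (b) follow from the convergence property. Condition (c) holds since $\sum2m_k/L_k=4C_0\sum m_k^2\,2^{-k}$. At the end of the $k$-th batch, $T_n<2^k$ and $N_n\ge2^{m_k}$, which gives (d).

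If $|J|=e^{-t}$ with $2^{k+1}\le t<2^{k+2}$ and $k$ large, then \eqref{eq:mass} gives
$$\mu(J)\le2^{-m_k}\le f(|J|)\exp(-2^{k/4}).$$
The result follows from (H1).
\end{proof}

The other lower bounds use sets of the following form.

\begin{lm}\label{lm:blocks}
Let $U\not\ni\zeta$ and $V$ be closed arcs, with $\xi_0$ in the interior of $V$. Let $H_n\subset\{g\in\Gamma:|g|\le R_n\}$ be such that the arcs $hV$, $h\in H_n$, are pairwise disjoint and contained in $U$. If the numbers $L_n$ are large enough and tend to infinity, then $A_n=H_n\,a_0(L_n)$ satisfies \textup{(a)} and \textup{(b)} with $D_n=R_n+C_0L_n$.
\end{lm}
\begin{proof}
Take a closed arc $V'$ around $\xi_0$ in the interior of $V$. For large $L$ we have $a_0(L)U\subset V'$. For distinct $h,h'\in H_n$ the arc $h^{-1}h'V'$ misses $V$, so $\dist(hV',h'V')\ge e^{-R_n}\dist(V',S^1\setminus V)$. This gives (a). Also $h^{-1}(S^1\setminus U)\subset S^1\setminus V$, where $a_0(L)^{-1}\to\zeta$ uniformly. This gives (b).
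\end{proof}

The lemma applies, with $U$ and $V$ independent of $R$, to the sets
\begin{equation}\label{eq:HR}
H(R)=\{h\in\Gamma_Y:|h|\le R,\ h\xi_0\ne\zeta\}.
\end{equation}
Indeed, $\Gamma_Y$ acts freely and properly discontinuously on the complement of its limit set in $S^1$, and this complement contains $\xi_0$ and $\zeta$. So the condition $h\xi_0\neq\zeta$ excludes at most one element, and for small $V$ the remaining arcs $hV$ are disjoint and miss a neighborhood of $\zeta$. Note that $I(ha_0(L))\le2/L$ for $h\in H(R)$.

\section{Entropy and the dimension of the halo}\label{sec:dim}

In this section we prove Theorem~\ref{thm:dim}. For a closed $\Gamma$-invariant set $Q\subset\HH$ and $M\ge0$, let $S(Q,M)$ be the set of $g\in\Gamma$ for which there is a segment $[x,y]\subset Q$ with $x\in F$, $y\in gF$ and $I(x,y)\le M$.

\begin{prop}\label{prop:entropy}
For every $M\geq0$ we have $\delta(S(Q,M))=\delta(S(Q,0))$.
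\end{prop}
\begin{proof}
Let $s>\delta(S(Q,0))$, so that $Z=1+\sum_{g\in S(Q,0)}e^{-s|g|}$ is finite. Fix $R\ge1$. By compactness and lower semicontinuity, there is $\epsilon>0$ such that every $g\in S(Q,\epsilon)$ with $|g|\le R+2D$ lies in $S(Q,0)$.

Suppose $g\in S(Q,M)$ is realized by a segment $r:[0,T']\to Q$ with $T'\le T$. Put $t_0=0$. Given $t_j<T'$, let $t_j'$ be the last time $\le\min(t_j+R,T')$ at which $r$ is in $Q_0$, and let $t_{j+1}$ be the first such time $\ge\min(t_j+R,T')$. The piece $r[t_j,t_j']$ has length at most $R$. The piece $r[t_j',t_{j+1}]$ is a point or lies in a closed horoball, so it has measure zero. There are at most $n=\lfloor T/R\rfloor+1$ steps.

Choose a translate of $F$ containing each division point. After padding with identity factors, we get $g=g_1\cdots g_{2n}$ with $\sum|g_i|\le T+4nD$. Each factor lies in $S(Q,0)\cup\{1\}$, apart from at most $M/\epsilon$ exceptional ones, which have $|g_i|\le R+2D$. The positions and values of the exceptional factors can be chosen in polynomially many ways in $T$. The other factors can be chosen in at most $e^{s(T+4nD)}Z^{2n}$ ways. Hence
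$$\delta(S(Q,M))\le s+(4sD+2\log Z)/R.$$
Now let $R\to\infty$ and then $s\to\delta(S(Q,0))$.
\end{proof}

Let $Q_1$ be the closure of the union of $\tL'$ and the spiked regions.

\begin{lm}\label{lm:zero}
We have $\delta(S(Q_1,1))\le\delta(\LL)$. If every $\Gamma_Y$ is trivial or cyclic parabolic, then $\delta(S(Q_0,1))=0$.
\end{lm}
\begin{proof}
By Proposition~\ref{prop:entropy} it suffices to count the elements $g$, $|g|\le T$, realized by a segment of measure zero. Segments lying in a leaf or in one spike contribute polynomially many, by Lemma~\ref{lm:BS}.

Any other segment has its interior in a region $Y$, and meets $Y_c$. Cut it at its first and last points $p,q$ in $Y_c$. The endpoints of the segment are not in horoballs, so each outer piece is a point or lies in the closure of one spike. Since $Y_c$ is compact modulo $\Gamma_Y$, this gives a factorization $g=g_1hg_2$. Here $h$ lies in the stabilizer of the representative of $Y$ in a fixed finite list of regions, $|h|\le d(p,q)+O(1)$, and $g_1,g_2$ are among the elements counted by Lemma~\ref{lm:BS} for a fixed large $K$. All three factors have size at most $T+O(1)$.

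If the segment lies in $Q_1$, then $Y$ is spiked, and the first assertion follows. For the second, it suffices to see that $d(p,q)$ is bounded. If $\Gamma_Y$ is trivial, $Y_c$ is compact. If it is cyclic parabolic, $Y_c$ lies within bounded distance of the boundary of a horoball, and any long segment with ends in $Y_c$ enters that horoball.
\end{proof}

The \emph{depth} of a point is its distance from $Q_0$.

\begin{lm}\label{lm:horoball}
Let $v\ge b\ge0$. Consider the points that lie in a closed horoball meeting $F$, are within distance $v+1$ of $F$, and have depth in $[b,b+1]$. They can be covered by $O(e^{(v-b)/2})$ unit balls.
\end{lm}
\begin{proof}
Only finitely many closed horoballs meet $F$. Take one of them to be $\{y\ge1\}$ in the upper half plane. A point $x+iy$ as in the statement has $e^b\le y\le e^{b+1}$, and $x^2\le2y\cosh d(i,x+iy)=O(e^{b+v})$. This box is covered by $O(e^{(b+v)/2}/e^b)$ unit balls.
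\end{proof}

\begin{proof}(of Theorem~\ref{thm:dim})
An exotic ray crosses closed leaves only finitely often. After that it cannot meet a region which is not spiked, as it could never leave it. So it eventually lies in $Q_1$. It also returns to $Q_0$ at arbitrarily late times. Thus $h\LL\subset\Gamma E$, where $E$ is the set of endpoints of rays $r\subset Q_1$ that start in $F$ and have measure at most $1$.

Fix $s>\delta(\LL)$ and $T\ge1$. For such a ray, let $t\le T$ be the last time with $r(t)\in Q_0$. By Lemma~\ref{lm:zero}, for each value of $\lfloor t\rfloor$ the point $r(t)$ lies in one of $O(e^{st})$ translates of $F$. If $t<T$, the ray then enters a horoball contained in a spiked region, so $s>1/2$. In that case Lemma~\ref{lm:horoball}, summed over depths, puts $r(T)$ in one of $O(e^{(T-t)/2})$ unit balls for each translate. By (H3), $E$ is covered by $O(Te^{sT})$ arcs of length $e^{-T}$. So $E$ has upper box dimension at most $\delta(\LL)$, and $h\LL$ has packing dimension at most $\delta(\LL)$.

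It remains to bound the Hausdorff dimension from below. We may assume $\delta=\delta(\LL)>0$, and run \S\ref{sec:cantor} with a region $Y$ such that $\delta(\Gamma_Y)=\delta$. For large $n$ take $A_n=H(n^3)\,a_0(n^2)$ and $D_n=n^3+C_0n^2$, with $H(R)$ as in \eqref{eq:HR}. Conditions (a) and (b) hold by Lemma~\ref{lm:blocks}, and (c) holds because $\sum n^{-2}<\infty$. We have $\log\#A_n\sim\delta n^3$, so $\log N_n\sim\delta T_n\sim\delta T_{n+1}$. This gives (d), and by \eqref{eq:mass} it gives $\mu(J)\le|J|^{\delta-o(1)}$. By (H1), the Hausdorff dimension of $h\LL$ is at least $\delta$.
\end{proof}

\section{The case of a closed surface}\label{sec:closed}

In this section $X$ is closed, and we prove the second half of Theorem~\ref{thm:main}. When $\LL$ has no closed leaves,
$$d_L(x,y):=\frac{d(x,y)}L+L\,I(x,y)$$
is a continuous $\Gamma$-invariant metric on $\HH$, additive along hyperbolic geodesics. Every nontrivial element of $\Gamma$ moves every point by at least $\sigma_\LL(L)$ in this metric.

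\begin{lm}\label{lm:packing}
Suppose $\LL\neq 0$ has no closed leaves, and let $\eta>0$. There is a constant $C$ such that, for all $L\ge C$ with $\sigma_\LL(L)\ge\eta$:
\begin{enumerate}[label=\normalfont{(\arabic*)}]
\item every point of $\HH$ is within $d_L$-distance $C$ of $\Gamma o$;
\item $\#\{g\in\Gamma:d_L(o,go)\le R\}\le e^{CR}$ for all $R\ge1$.
\end{enumerate}
\end{lm}
\begin{proof}
Let $m$ be the measure on $\HH$ given by transverse measure times length along leaves. It is $\Gamma$-invariant, and its total mass $m(X)$ on the quotient is finite. Put $\theta=\eta/10$. We claim that for large $L$, every open $d_L$-ball of radius $\theta$ has mass at least $2\theta^2/9$.

By compactness of $X$ and the triangle inequality for $I$, every point $x$ is the start of a segment of bounded length whose measure is bounded below. For large $L$, this segment has length less than $\theta L/3$, and has an initial piece $J$ of measure exactly $\theta/(3L)$. Follow each leaf crossing $J$ for length $\theta L/3$ in both directions. This costs no transverse measure, so we stay in the $d_L$-ball of radius $\theta$ about $x$. The set swept out has mass $2\theta^2/9$, proving the claim.

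Each $\Gamma$-orbit is $\eta$-separated for $d_L$. Let $P\supset\Gamma o$ be a maximal $\Gamma$-invariant set whose points are at mutual $d_L$-distance at least $2\theta$. By the claim, $P$ consists of at most $N=9m(X)/(2\theta^2)$ orbits. By maximality, every point is at distance less than $2\theta$ from $P$.

Join two points of $P$ by an edge if their distance is less than $5\theta$. An open ball of radius $5\theta=\eta/2$ meets each orbit at most once, so it contains at most $N$ points of $P$. Subdividing a geodesic into steps of $d_L$-length at most $\theta$ shows that points of $P$ at distance at most $R$ are joined by a path of at most $\lceil R/\theta\rceil$ edges. So the count in (2) is at most $N^{\lceil R/\theta\rceil}$. The quotient graph is connected and has at most $N$ vertices, which gives (1).
\end{proof}

Since $f$ is not assumed to be regular, we have to choose the scales with some care.

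\begin{lm}\label{lm:scales}
If \eqref{eq:test} diverges and $f(e^{-t})=e^{-\varphi(t)}$, there are positive sequences $E_k,L_k$ such that, with $T_k=E_kL_k$,
$$E_{k+1}\ge2E_k,\qquad L_{k+1}\ge2L_k,\qquad E_k=o(\varphi(T_k/2)),\qquad\sum_kE_k/L_k=\infty.$$
\end{lm}
\begin{proof}
Since $\sum\varphi(2^{n-1})^2\,2^{-n}=\infty$, there are $b_n\in(0,1]$ with $b_n=o(\varphi(2^{n-1})^2\,2^{-n})$ and $\sum b_n=\infty$. Call $n$ a \emph{peak} if $b_p\le2^{|p-n|/4}b_n$ for all $p$. Given $m$, an index $n$ maximizing $2^{-|m-n|/4}b_n$ is a peak, and it satisfies $b_m\le2^{-|m-n|/4}b_n$. Summing over $m$, we see that $\sum b_n$ diverges over the peaks. It therefore diverges over the peaks in one residue class modulo $3$.

For each such peak $n$, put $E=(2^nb_n)^{1/2}$ and $L=(2^n/b_n)^{1/2}$. Then $EL=2^n$, $E/L=b_n$ and $E=o(\varphi(2^{n-1}))$. From one such peak $n$ to the next one $n'$, both $E$ and $L$ grow by a factor of at least $2^{3(n'-n)/8}>2$.
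\end{proof}

\begin{proof}(of Theorem~\ref{thm:main} (2))
Take $E_k,L_k,T_k$ from Lemma~\ref{lm:scales}. By Lemma~\ref{lm:typical}, it suffices to treat laminations satisfying \eqref{eq:good} with $c_k=E_k/L_k$. Let $C$ be as in Lemma~\ref{lm:packing}. Keep only the indices with $\sigma_\LL(L_k)\ge\eta$ and $L_k\ge\max(C,2)$, and renumber them $1,2,\dots$. All the properties in Lemma~\ref{lm:scales} persist. Put $T_0=0$ and $L_0=1$.

Let $r$ be a ray from $o$ of finite measure. Put $g_0=1$, and choose $g_k\in\Gamma$ with $d_{L_k}(g_ko,r(T_k))\le C$. Let $R_k=1+\lfloor d_{L_k}(g_{k-1}o,g_ko)\rfloor$. Since $d_{L_k}\le(L_k/L_{k-1})\,d_{L_{k-1}}$, the triangle inequality gives
$$R_k\le E_k+L_k\epsilon_k,\qquad\text{where}\quad\epsilon_k=I(r(T_{k-1}),r(T_k))+\frac{2C+1}{L_{k-1}}.$$
The sequence $\epsilon_k$ is summable, and so
$$\sum_k\frac1{L_k}\sum_{j\le k}L_j\epsilon_j\le2\sum_j\epsilon_j<\infty.$$
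But $\sum E_k/L_k=\infty$. Hence $\sum_{j\le k}L_j\epsilon_j\le E_k$ for infinitely many $k$, and for these $k$ we have
\begin{equation}\label{eq:cheap}
R_1+\dots+R_k\le3E_k.
\end{equation}

Now fix $k$ and consider all rays satisfying \eqref{eq:cheap}. There are at most $2^{3E_k}$ sequences of positive integers with sum at most $3E_k$. For each of them, Lemma~\ref{lm:packing} (2), applied to the elements $g_{j-1}^{-1}g_j$, leaves at most $e^{3CE_k}$ possibilities for $g_k$. Moreover $d(g_ko,r(T_k))\le CL_k=o(T_k)$. So by (H3), for large $k$, each $g_k$ confines the endpoint of $r$ to an arc of length $e^{-T_k/2}$. The sum of $f(|J|)$ over all these arcs, for all large $k$, is at most
$$\sum_k\exp\big((3C+3)E_k-\varphi(T_k/2)\big)<\infty.$$
Every point of the halo lies in infinitely many of them, and (H2) finishes the proof.
\end{proof}

\section{The case of a surface with cusps}\label{sec:cusp}

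In this section we prove Theorem~\ref{thm:cusp}. Cusp excursions produce entropy at the rate $1/2$. There is a loss whenever the ray is in $Q_0$, and a temporary loss while it is deep in a horoball. The exponent $2/3$ comes from balancing these two losses against the transverse measure.

\begin{proof}(of Theorem~\ref{thm:cusp} (1))
Run \S\ref{sec:cantor} with a spiked region stabilized by a parabolic element. Then $\#H(R)\ge c'e^{R/2}$ for large $R$ and some $c'>0$.

The hypothesis gives $\sum4^j/\psi(2^{j-1})^3<\infty$. Choose $0<q_j\le2^{3j/4}$ with $q_j=o(\psi(2^{j-1}))$ and $\sum4^j/q_j^3<\infty$. Put $P_k=\inf_{j\ge k}2^{(k-j)/2}q_j$. Then $P_k\le q_k$, $P_{k+1}\ge\sqrt2\,P_k$, and
$$\sum_k\frac{4^k}{P_k^3}\le\sum_j\frac{4^j}{q_j^3}\sum_{k\le j}2^{-(j-k)/2}<\infty.$$
Set $m_k=\lceil2^k/P_k\rceil$ and $L_k=P_k^2/2^k$, so that $L_k\to\infty$ and $L_k\le P_k$. Let the $k$-th batch consist of $m_k$ copies of $H(P_k)\,a_0(L_k)$, with $D_n=P_k+C_0L_k$. Conditions (a) and (b) hold by Lemma~\ref{lm:blocks}, and (c) holds since $m_k/L_k\le2\cdot4^k/P_k^3$.

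For each set in the $k$-th batch, $D_n-2\log\#A_n\le O(L_k)$. Also $m_kL_k\le2P_k$, and the $P_k$ grow geometrically. So if the index $n+1$ belongs to the $k$-th batch, and this is not the first batch, then
$$2\log N_n\ge T_{n+1}-O(P_k),\qquad T_n\ge m_{k-1}P_{k-1}\ge2^{k-1}.$$
As $P_k\le2^{3k/4}$, condition (d) follows.

Given a short arc $J$ of length $e^{-t}$, take the largest $n$ with $|J|<ce^{-T_n}$. Then $2^{k-1}\le t\le T_{n+1}+O(1)$, and so
$$\mu(J)\le\exp\big(-t/2+O(P_k)\big)=\exp\big(-t/2+o(\psi(t))\big).$$
Since $\psi\to\infty$, (H1) applies.
\end{proof}

For the converse, define a \emph{passage} to be a geodesic segment in $Q_0$ joining the boundaries of two different horoballs.

\begin{lm}\label{lm:passage}
Suppose $\LL$ has no closed leaves, $\sigma_\LL(L)\ge\eta$, and $L$ is large in terms of $\eta$. Then every passage $[x,x']$ satisfies $d(x,x')/L+L\,I(x,x')\ge\eta/3$.
\end{lm}
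\begin{proof}
Let $p,p'$ generate the stabilizers of the horoballs at $x,x'$. They are parabolic with different fixed points, so the traces of $pp'$ and $pp'^{-1}$ are $2\pm u$ for some $u\ne0$. Thus one of these elements, say $g$, is hyperbolic. The elements $p$ and $p'$ move $x$ and $x'$, respectively, a bounded distance and across no leaf. Hence $d(x,gx)\le2d(x,x')+O(1)$ and $I(x,gx)\le2I(x,x')$. Now use $\eta\le d(x,gx)/L+L\,I(x,gx)$.
\end{proof}

\begin{proof}(of Theorem~\ref{thm:cusp} (2))
We have $\sum4^k/\psi(2^k)^3=\infty$. Choose $c_k\in(0,1]$ with $c_k=o(4^k/\psi(2^k)^3)$ and $\sum c_k=\infty$. Discard the indices with $c_k<2^{-k/4}$; the sum still diverges. For the remaining $k$, put
$$T=2^k,\qquad P=(T^2/c_k)^{1/3},\qquad L=P^2/T,$$
suppressing the subscript $k$. Then
$$T^{2/3}\le P\le T^{3/4},\qquad T^{1/3}\le L\le T^{1/2},\qquad\psi(T)=o(P).$$
By Lemma~\ref{lm:typical}, we may assume that $\LL$ satisfies \eqref{eq:good} for these sequences. Call $k$ \emph{good} if $\sigma_\LL(L)\ge\eta$, and put $\kappa=\eta/18$.

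It suffices to show that the endpoints of the rays $r$ that start in $F$ and have measure at most $1$ form an $\Hf$-null set. For such a ray, let $u(t)$ be the time spent in $Q_0$ during $[0,t]$, let $b(t)$ be the depth of $r(t)$, and put $\Delta=u+b$. Then $\Delta$ is continuous and $0\le\Delta(t)\le t$.

\begin{clm}
For infinitely many good $k$, there is $t\le T$ with $\Delta(t)=\kappa P$.
\end{clm}

Suppose $k$ is good and large, and $\Delta<\kappa P$ on $[0,T]$. A segment in a horoball of depth at most $b$ has length at most $2b+O(1)$. So each visit to a horoball lasts less than $P$ within $[0,T]$, while the total time in $Q_0$ is less than $\kappa P$. It follows that $r[T/2,T]$ contains at least $T/(3P)$ passages. Summing Lemma~\ref{lm:passage} over them gives
$$\frac{\eta T}{9P}\le\frac{\kappa P}L+L\,I(r(T/2),r(T)).$$
Since $P/L=T/P$, we get $I(r(T/2),r(T))\ge\kappa T/(PL)=\kappa c_k$. By \eqref{eq:good}, this cannot hold for all large good $k$. The claim follows.

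\begin{clm}
Let $k$ be good and large. The endpoints of the rays with $\Delta(t)=\kappa P$ for some $t\le T$ can be covered by arcs $J$ with $\sum f(|J|)\le e^{-\kappa P/5}$.
\end{clm}

Choose such a time $t$ for each ray. By Lemma~\ref{lm:passage}, $r[0,t]$ contains at most $(3/\eta)(P/L+L)=O(T^{1/2})$ passages. So it splits into $O(T^{1/2})$ pieces, lying alternately in $Q_0$ and in closed horoballs, with lengths $u_i$ and $v_i$ respectively. Record the integer parts of $t$, $b(t)$ and all these lengths. There are $\exp(O(T^{1/2}\log T))$ possible records.

Fix a record, and follow the ray one piece at a time. Suppose we know a translate of $F$ containing the start of a piece.
\begin{itemize}
\item A piece in $Q_0$ ends in one of $O(e^{u_i/4})$ translates of $F$, because $\delta(S(Q_0,1))=0$ by Lemmas~\ref{lm:typical} and \ref{lm:zero}.
\item A complete visit to a horoball ends in one of $O(e^{v_i/2})$ translates, by Lemma~\ref{lm:horoball} with depth $0$.
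\item An unfinished last visit ends in one of $O(e^{(v_i-b(t))/2})$ unit balls, by the same lemma.
\end{itemize}
We have $\sum u_i=u(t)$ and $\sum v_i=t-u(t)$. So $r(t)$ lies in one of at most
$$\exp\Big(\frac t2-\frac{u(t)}4-\frac{b(t)}2+O(T^{1/2})\Big)\le\exp\Big(\frac t2-\frac{\kappa P}4+O(T^{1/2})\Big)$$
balls of bounded radius. By (H3), each ball accounts for a bounded number of arcs of length $e^{-\lfloor t\rfloor}$, and $f(e^{-\lfloor t\rfloor})\le\exp(-\lfloor t\rfloor/2+\psi(T))$. Summing over records,
$$\sum f(|J|)\le\exp\big(-\kappa P/4+\psi(T)+O(T^{1/2}\log T)\big)\le e^{-\kappa P/5}.$$
This proves the second claim.

These bounds are summable in $k$, so the two claims and (H2) complete the proof.
\end{proof}

\section{Complementary results}\label{sec:complementary}

We finish with Theorem~\ref{thm:bounded}. One direction is part of Theorem~\ref{thm:main}. For the other, assume that $X$ is closed and that $\LL$ is neither a multicurve nor of bounded type. The first step is to move closed curves which are efficient for $\LL$ to a common base point.

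\begin{lm}\label{lm:efficient}
There are a spiked region $Y$, a base point $o\in Y$ and hyperbolic elements $w_n\in\Gamma$ with the following properties:
\begin{enumerate}[label=\normalfont{(\arabic*)}]
\item the translation lengths tend to infinity, and $|w_n|\,I(w_n)\to0$;
\item the attracting and repelling fixed points converge to distinct points $\alpha$ and $\beta$;
\item some non-closed boundary leaf of $Y$ has endpoints $\zeta\ne\alpha$ and $\xi_0\notin\{\alpha,\beta\}$.
\end{enumerate}
\end{lm}
\begin{proof}
If some spiked region has a nontrivial stabilizer, take the powers of one of its nontrivial elements. Then $I(w_n)=0$, and (3) holds since $\alpha,\beta$ are limit points of $\Gamma_Y$.

Otherwise no spiked region has a closed boundary leaf. The union of $\tL'$ and the spiked regions is then open and closed in $\HH$. So there are no closed leaves, every region is an ideal polygon, and every closed geodesic crosses $\LL$. Take closed geodesics $\gamma_n$ with $\ell(\gamma_n)\,i_n\to0$, where $i_n=i(\gamma_n,\LL)>0$. Necessarily $\ell(\gamma_n)\to\infty$ and $i_n\to0$.

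Let $w_n$ represent $\gamma_n$. On a leaf crossing its axis, choose a point $x_n$ at distance $1$ from the axis. Then $I(x_n,w_n^{\pm1}x_n)=i_n$. After conjugating and passing to a subsequence, $x_n$ converges to a point $x$ on a leaf $l$, and the oriented axes converge to a geodesic $(\beta,\alpha)$ at distance $1$ from $x$.

The segments $[x_n,w_n^{\pm1}x_n]$ converge to the rays $[x,\alpha)$ and $[x,\beta)$, which therefore have measure zero. These rays do not both lie in $l$, as $x\notin(\beta,\alpha)$. Replacing $w_n$ by $w_n^{-1}$ if necessary, we may assume that $(x,\alpha)$ lies in a region $Y$. Take $o\in Y$. For large $n$ the segment $[x_n,w_nx_n]$ meets $Y$, so $I(x_n,o)\le i_n$. Hence $I(w_n)\le3i_n$, while $|w_n|\le\ell(\gamma_n)+O(1)$. This gives (1) and (2).

The polygon $Y$ has at least three vertices. Choose a vertex $\xi_0\notin\{\alpha,\beta\}$, and a neighboring vertex $\zeta\ne\alpha$.
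\end{proof}

\begin{proof}(of Theorem~\ref{thm:bounded})
Run \S\ref{sec:cantor} with the data of Lemma~\ref{lm:efficient}. Choose a closed arc $V$ around $\xi_0$ missing $\alpha$ and $\beta$, and a closed arc $U$ around $\alpha$ missing $\zeta$. For large $n$, the arcs $w_n^jV$, $j\ge1$, are pairwise disjoint and contained in $U$.

Choose integers $K_n\to\infty$ with $K_n^2|w_n|I(w_n)\le1$, and put $L_n=K_n|w_n|$. The elements $h=w_n^j$ with $1\le j\le K_n$ satisfy $|h|\le L_n$ and $I(h)\le1/L_n$. Pass to a subsequence, now indexed by $k$, with $\sum1/\log K_k<\infty$ and $L_{k+1}\ge2L_k$.

Let the $k$-th batch consist of $m_k=\lceil L_k/\log K_k\rceil$ copies of
$$\{w_k^j\,a_0(L_k):1\le j\le K_k\},$$
with $D_n=(1+C_0)L_k$. Conditions (a) and (b) hold by Lemma~\ref{lm:blocks}, and (c) holds because $\sum3m_k/L_k<\infty$. At the end of the $k$-th batch,
$$\log N_n\ge L_k,\qquad T_n=(1+C_0)\sum_{j\le k}m_jL_j=o(L_k^2).$$
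This gives (d), so Proposition~\ref{prop:cantor} provides a measure $\mu$ on $h\LL$.

Define a gauge function by $f(\rho)=\sup\{\mu(J):|J|\le\rho\}^{1/2}$. By (H1), $\Hf(h\LL)=\infty$. Write $f(e^{-t})=e^{-\varphi(t)}$. By \eqref{eq:mass}, there are $t_k\to\infty$ with $t_k=o(L_k^2)$ and $\varphi(t_k)\ge L_k/2$. Hence
$$\int_{t_k}^\infty\Big(\frac{\varphi(t)}t\Big)^2dt\ge\frac{L_k^2}{4t_k}\to\infty,$$
and \eqref{eq:test} diverges.
\end{proof}

\begin{rmk}
The halo is $\Gamma$-invariant, and finitely many translates of any open arc cover $S^1$. So Theorems~\ref{thm:main}--\ref{thm:cusp} also hold for the intersection of $h\LL$ with any nonempty open arc.
\end{rmk}

\end{document}
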